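# The Born series for Coulomb potentials via two multiplier identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Sussman and Wunsch that the Born series converges at high energy on a non-trapping asymptotically conic manifold, for long-range potentials with finitely many Coulomb singularities. Starting from the standard weighted $L^2$ bound for the free resolvent, we use only Hardy's inequality and integration by parts. The loss of $\sigma^\varepsilon$ per term is reduced to $\log\sigma$.

## 1. Introduction

Let $X$ be a non-trapping asymptotically conic manifold of dimension $d\ge3$, with metric $g$ and Laplacian $\Delta\ge0$. Near the boundary, $g=x^{-4}dx^2+x^{-2}k$, where $x$ defines $\partial X$ and $k$ is a smooth symmetric tensor restricting to a metric on $\partial X$. Mark finitely many points $p_i\in X^\circ$, and fix two weights on $X^\circ$:

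- $r\ge1$ is smooth and equals $1/x$ near $\partial X$;
- $\rho\le1$ equals the distance to $p_i$ near $p_i$, is smooth and positive elsewhere, and equals $1$ outside a compact set.

We consider real potentials satisfying

$$|V|\le \frac{C}{\rho r}\ \text{ everywhere},\qquad |\nabla V|\le \frac C{r^2}\ \text{ outside a compact set}. \tag{1.1}$$

This class contains all the potentials treated in [SW]. For $\sigma>0$ and $0<\eta\le1$, put

$$R_V^{\pm\eta}=(\Delta+V-\sigma^2\mp i\eta)^{-1},\qquad R_V(\sigma\pm i0)=\lim_{\eta\to0^+}R_V^{\pm\eta}.$$

The terms of the Born series, defined precisely in §2, are

$$B_j(\sigma\pm i0)=\big(-R_0(\sigma\pm i0)V\big)^jR_0(\sigma\pm i0).$$

**Theorem 1.** *For each $\Sigma>0$ there is a $C>0$ such that, for all $\sigma\ge\Sigma$ and $j\ge0$,*

$$\|r^{-1}B_j(\sigma\pm i0)r^{-1}\|_{L^2\to L^2}\le\frac C\sigma\Big(\frac{C\log(2+\sigma)}{\sigma}\Big)^j. \tag{1.2}$$

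*For large $\sigma$ the limiting resolvent exists, and $\sum_jr^{-1}B_j(\sigma\pm i0)r^{-1}$ converges geometrically in operator norm to $r^{-1}R_V(\sigma\pm i0)r^{-1}$. The latter has norm $O(1/\sigma)$.*

In particular, for $\chi\in C_c^\infty(X^\circ)$ and $\varepsilon>0$ we get $\|\chi B_j\chi\|\le(C'/\sigma^{1-\varepsilon})^{j+1}$ for all $\sigma\ge\Sigma$. The cutoff series converges for large $\sigma$ to $\chi R_V\chi$, whose norm is $O(1/\sigma)$. This is the main theorem of Sussman and Wunsch [SW, Theorem 1].

The only result we import from scattering theory is the case $j=0$:

$$\|r^{-1}R_0^{\pm\eta}r^{-1}\|_{L^2\to L^2}\le C/\sigma\qquad(\sigma\ge\Sigma,\ 0<\eta\le1), \tag{1.3}$$

together with the convergence of $R_0^{\pm\eta}f$ in $L^2_{\rm loc}$ for $f\in L^2_c$. This is due to Vasy and Zworski [VZ] for large $\sigma$ and to Melrose [Me] for bounded $\sigma$; see also [RT, §1]. It involves neither the potential nor the marked points.

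Two things prevent us from simply iterating (1.3): the potential is unbounded at the marked points, and it decays too slowly at infinity. In [SW] the first is handled by Hintz's semiclassical cone calculus [Hi], and the second by radial point estimates in variable order spaces. Here each is handled by one multiplier.

- At the marked points we use a Morawetz multiplier built from $\rho\log\rho$, smoothed at the scale of a wavelength. It treats all the points at once.
- At infinity we write $u=e^{i\sigma r}v$ and use the multiplier $r\Delta v$. The resulting estimate loses exactly one power of $r$, which $V$ restores.

Both leave the same error, $\|u/r\|_{L^2}$, and one duality argument with (1.3) removes it.

Convergence of the Born series for short-range central potentials goes back to Jost–Pais [JP] and Kohn [Ko]. The techniques used here also have a history. Morawetz estimates for the Helmholtz equation are developed in [PV] and, on asymptotically conic manifolds, in [RT]. Estimating $\nabla(e^{-i\sigma r}u)$ by multipliers goes back to [ML, IS], and is used for singular or complex potentials in [BPST, FKV]. It is known from microlocal analysis that the resolvent loses only one power of $r$ on suitably outgoing functions [GHSZ, Va2], and our norm at infinity is modelled on the first order spaces described in [Va2, §1]. None of these results is used below.

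*Remark.* Theorems 2 and 3 of [SW] refine the main theorem to variable order Sobolev spaces. Appendix A recovers these as well, without the cone calculus, given the standard variable order estimate for the smooth free resolvent. The proof of Theorem 1 does not depend on the appendix.

## 2. Definition of the Born series

Fix $\Sigma>0$, and write $h=1/\sigma$ and $\Lambda=\log(2+\sigma)$. Constants are independent of $\sigma\ge\Sigma$ and $\eta\in(0,1]$, so that $h\lesssim1\lesssim\Lambda$. Unlabelled norms are $L^2$ norms, and $\langle u,w\rangle=\int u\bar w$.

Let $\psi_n=\psi(r/n)$, where $\psi\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. For $f\in L^2_c$, define

$$B_0f=R_0(\sigma\pm i0)f,\qquad B_{j+1}f=-\lim_{n\to\infty}R_0(\sigma\pm i0)(\psi_nVB_jf). \tag{2.1}$$

We show in §4 that these distributional limits exist. In [SW], the free resolvent is extended by continuity to Sobolev spaces on which $\psi_n\to1$ strongly. The terms defined there therefore satisfy (2.1) and agree with ours.

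For $k=0,2$, let $\mathcal D^k$ consist of the functions $u$ with $r^Nu\in H^k$ for all $N$. Hardy's inequality

$$\|w/\rho\|\lesssim\|\nabla w\|+\|w\|$$

shows that $\Delta+V$ is self-adjoint on $H^2$ and that $V\mathcal D^2\subset\mathcal D^0$. Commuting powers of $r$ through the equation shows that $R_V^{\pm\eta}$ and $R_0^{\pm\eta}$ map $\mathcal D^0$ to $\mathcal D^2$. This justifies the integrations by parts in §§2–3.

The form of the metric enters through the following facts. We have $|\nabla^kr|\lesssim r^{1-k}$, and

$$q:=|\nabla r|^2-1\quad\text{and}\quad\nabla^2(r^2/2)-g\quad\text{are symbols of order }-1, \tag{2.2}$$

meaning that their $k$th derivatives are $O(r^{-1-k})$. Indeed, both vanish on an exact cone, and near infinity $g$ differs from a conic metric by a symbol of order $-1$.

We now introduce the norms. Let $\kappa\in(0,1]$ be a small constant, to be fixed in Lemma 3.1, and set

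$$\delta=\frac1{1+\kappa\sigma},\qquad s=\sqrt{\rho^2+\delta^2},\qquad\mu=1+\frac1{\Lambda s}.$$

Uniformly in $\kappa$,

$$|\nabla^ks|\lesssim s^{1-k},\qquad 1\lesssim s^{-1}\le\delta^{-1}\lesssim\sigma,\qquad1\le\mu\lesssim\sigma,$$

and $\mu\lesssim1$ outside a fixed compact set. Once $\kappa$ is fixed, $\delta\lesssim h$. Define

$$\|u\|_\pm^2=\int\mu\,\big(|u/r|^2+|h\nabla(e^{\mp i\sigma r}u)|^2\big),\qquad E(u)^2=\int\frac{\mu}{r^2}\big(|u|^2+|h\nabla u|^2\big).$$

Let $\mathcal X_\pm$ be the Hilbert space with norm $\|\cdot\|_\pm$. Directly from the definitions,

$$E(u)\lesssim\|u\|_\pm\lesssim E(u)+\|h\nabla(e^{\mp i\sigma r}u)\|. \tag{2.3}$$

A source is acceptable if it is either short-range or outgoing (incoming, for the lower sign). We measure it by

$$[f]_\pm=\min\big\{\|\mu^{-1/2}rf\|,\ \|rf\|_\pm\big\}.$$

**Lemma 2.1.** *We can write $V=V_1+V_2$, where $[V_1u]_\pm\lesssim\Lambda\|u\|_\pm$ and $[V_2u]_\pm\lesssim\|u\|_\pm$.*

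*Proof.* Take $V_1=\psi_nV$ for a fixed large $n$. By (1.1), $rV_2$ is bounded and has gradient $O(1/r)$. Hence $\|rV_2u\|_\pm\lesssim\|u\|_\pm$.

For $V_1$, put $w=\mu^{1/2}u/r$. Since $\mu^{-1/2}\le\Lambda s\mu^{1/2}$ and $s\le\rho+\delta$, Hardy's inequality gives

$$\|\mu^{-1/2}rV_1u\|\lesssim\Lambda\|(1+\delta/\rho)w\|\lesssim\Lambda\big(\|w\|+\delta\|\nabla w\|\big)\lesssim\Lambda E(u).$$

The last step uses $\delta\lesssim h$ and $\delta|\nabla\mu|\lesssim\mu$. ∎

**Lemma 2.2.** *If $f\in\mathcal D^0$ and $w\in\mathcal D^2$, then $|\langle f,w\rangle|\lesssim[f]_\pm\|w\|_\mp$.*

*Proof.* The bound by $\|\mu^{-1/2}rf\|\,\|w\|_\mp$ is the Cauchy–Schwarz inequality. For the other bound, take the upper sign and write $f=e^{i\sigma r}F$ and $\bar w=e^{i\sigma r}W$. Insert

$$e^{2i\sigma r}=\tfrac h{2i}\nabla r\cdot\nabla e^{2i\sigma r}-qe^{2i\sigma r}$$

into $\langle f,w\rangle=\int e^{2i\sigma r}FW$ and integrate by parts. Since $q$ and $\Delta r$ are $O(1/r)$,

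$$|\langle f,w\rangle|\lesssim\big(\|F\|+\|hr\nabla F\|\big)\big(\|W/r\|+\|h\nabla W\|\big)\lesssim\|rf\|_+\|w\|_-.\qquad∎$$

## 3. Multiplier estimates

For real $\varphi$, the operator $A_\varphi=2\nabla\varphi\cdot\nabla-(\Delta\varphi)$ is skew-symmetric. Let $b,\varphi$ be smooth and real, with polynomially bounded derivatives, and let $u\in\mathcal D^2$. Integration by parts gives the classical identities

$$\operatorname{Re}\langle\Delta u,bu\rangle=\int b|\nabla u|^2+\tfrac12\int(\Delta b)|u|^2, \tag{3.1}$$

$$\operatorname{Re}\langle\Delta u,A_\varphi u\rangle=2\int\nabla^2\varphi(\nabla u,\nabla\bar u)-\tfrac12\int(\Delta^2\varphi)|u|^2. \tag{3.2}$$

In the next two lemmas, $f\in\mathcal D^0$ and $u=R_0^{+\eta}f$. The other sign follows by complex conjugation.

### 3.1. The estimate at the marked points

**Lemma 3.1.** *If $\kappa$ is small enough, then $E(u)\lesssim h[f]_++\|u/r\|$.*

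*Proof.* Until $\kappa$ is chosen, all constants are independent of it. Let

$$\varphi=s\log(s/\delta),\qquad L=1+\log(s/\delta).$$

Then $1\le L\lesssim\Lambda$ and $L\le(s/\delta)^2$. The function $\varphi$ is constant outside a fixed compact set, and $|\nabla^k\varphi|\lesssim Ls^{1-k}$ for $k\ge1$.

Near a marked point we have $\nabla^2(s^2/2)=g+O(\rho)$ and $|ds|\le1$. Writing $ds^2=ds\otimes ds$, we find there

$$\nabla^2\varphi=s^{-1}\big(ds^2+L(g-ds^2)\big)+O(L)\ \ge\ (s^{-1}-C\Lambda)g.$$

Away from the marked points, $\mu$ and $\Lambda^{-1}\nabla^2\varphi$ are bounded, and the latter has compact support. So for some $C_0>0$,

$$\Lambda^{-1}\nabla^2\varphi\ge r^{-2}(\mu-C_0)g\quad\text{on all of }X^\circ.$$

Set $b=r^{-2}(\mu-2C_0)$ and $Qu=\Lambda^{-1}A_\varphi u-bu$. Then

$$2\Lambda^{-1}\nabla^2\varphi-bg\ge\mu r^{-2}g,\qquad\Lambda^{-1}|\Delta^2\varphi|+|\Delta b|\lesssim\delta^{-2}\mu r^{-2}.$$

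By (3.1), (3.2) and the skew-symmetry of $A_\varphi$,

$$\operatorname{Re}\langle(\Delta-\sigma^2)u,Qu\rangle\ge\sigma^2E(u)^2-2C_0\sigma^2\|u/r\|^2-C\delta^{-2}\int\mu|u/r|^2.$$

Now $\delta^{-2}\mu\le2\kappa^2\sigma^2\mu+2\mu$ and $\mu\lesssim\sigma^2$. For small $\kappa$, the right side is therefore at least $\frac12\sigma^2E(u)^2-C\sigma^2\|u/r\|^2$.

On the left side, $(\Delta-\sigma^2)u=f+i\eta u$ and $|Qu|\lesssim r^{-2}(|\nabla u|+\sigma|u|)$. Since $\|\mu^{-1/2}f/r\|\le[f]_+$, the left side is at most

$$C\sigma\big([f]_++\|u/r\|\big)E(u).$$

Comparing the two bounds proves the lemma. ∎

### 3.2. The estimate at infinity

**Lemma 3.2.** *We have $\|u\|_+\lesssim h[f]_++E(u)$.*

*Proof.* Put $v=e^{-i\sigma r}u$, $F=e^{-i\sigma r}f$, $D=\|h\nabla v\|$ and $E=E(u)$. The equation becomes

$$F=\Delta v-i\sigma A_rv+\sigma^2qv-i\eta v. \tag{3.3}$$

Pair it with $r\Delta v$ and take imaginary parts. The term $\Delta v$ drops out, leaving

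$$\sigma\operatorname{Re}\langle rA_rv,\Delta v\rangle=-\operatorname{Im}\langle rF,\Delta v\rangle+\sigma^2\operatorname{Im}\langle rqv,\Delta v\rangle-\eta\operatorname{Re}\langle rv,\Delta v\rangle. \tag{3.4}$$

With $\varphi=r^2/2$ we have $rA_r=A_\varphi-1-q$. By (3.1), (3.2) and (2.2),

$$\begin{aligned}\operatorname{Re}\langle rA_rv,\Delta v\rangle&=\int\big(2\nabla^2\varphi-(1+q)g\big)(\nabla v,\nabla\bar v)-\tfrac12\int(\Delta^2\varphi+\Delta q)|v|^2\\&\ge\|\nabla v\|^2-C\|\nabla v\|\,\|r^{-1}\nabla v\|-C\|v/r\|^2.\end{aligned}$$

For the second term on the right of (3.4),

$$|\operatorname{Im}\langle rqv,\Delta v\rangle|=|\operatorname{Im}\langle v\nabla(rq),\nabla v\rangle|\lesssim\|v/r\|\,\|\nabla v\|.$$

For the third, (3.1) and the trivial resolvent bound $\eta\|u\|\le\|f\|$ give

$$-\eta\operatorname{Re}\langle rv,\Delta v\rangle\le C\eta\|v\|\,\|v/r\|\le C\|f\|\,\|v/r\|.$$

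Also $\|v/r\|+\|hr^{-1}\nabla v\|\lesssim E$ and $\|f\|\lesssim\sigma^{1/2}[f]_+$. Multiplying (3.4) by $h^3$ therefore yields

$$D^2\lesssim h^3|\operatorname{Im}\langle rF,\Delta v\rangle|+DE+E^2+h[f]_+E. \tag{3.5}$$

We bound the first term on the right in two ways, one for each entry in the definition of $[f]_+$. If $\|rf\|_+$ is finite, integration by parts gives

$$h^3|\langle rF,\Delta v\rangle|\le h\|rf\|_+D.$$

Alternatively, since $\langle rF,F\rangle$ is real, we may replace $\Delta v$ by $\Delta v-F$. By (3.3),

$$|\Delta v-F|\lesssim\sigma^2\big(|h\nabla v|+|v/r|\big)+\eta|v|.$$

Using $\eta\|v\|\le\|rf\|$ and $\mu\lesssim\sigma$, we get

$$h^3|\operatorname{Im}\langle rF,\Delta v\rangle|\lesssim h\|\mu^{-1/2}rf\|\,\|u\|_++h^2\|\mu^{-1/2}rf\|^2.$$

Use whichever bound corresponds to the minimum. Then (2.3) and (3.5) give

$$\|u\|_+^2\lesssim E^2+D^2\lesssim(h[f]_++E)\|u\|_++h^2[f]_+^2.$$

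Since $\|u\|_+$ is finite, the lemma follows. ∎

### 3.3. The basic estimate

**Proposition 3.3.** *For $f\in\mathcal D^0$, we have $\|R_0^{\pm\eta}f\|_\pm\lesssim h[f]_\pm$.*

*Proof.* Let $u=R_0^{\pm\eta}f$. Lemmas 3.1 and 3.2 give

$$\|u\|_\pm\lesssim h[f]_\pm+\|u/r\|. \tag{3.6}$$

Let $a\in C_c^\infty(X^\circ)$ and $w=R_0^{\mp\eta}a$. Applying (3.6) to $w$ and using (1.3), we find $\|w\|_\mp\lesssim h\|ra\|$. By Lemma 2.2,

$$|\langle u,a\rangle|=|\langle f,w\rangle|\lesssim h[f]_\pm\|ra\|.$$

Thus $\|u/r\|\lesssim h[f]_\pm$, and we insert this in (3.6). ∎

## 4. Convergence of the Born series

Proposition 3.3 and Lemma 2.1 give

$$\|R_0^{\pm\eta}f\|_\pm\le Ch\|rf\|,\qquad\|R_0^{\pm\eta}Vu\|_\pm\le Ch\Lambda\|u\|_\pm. \tag{4.1}$$

Here $f\in L^2_c$, and $u\in\mathcal X_\pm$ either has compact support or lies in $\mathcal D^2$. For compactly supported $f$ and $u$, weak compactness shows that the same bounds hold for $R_0(\sigma\pm i0)$.

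To identify the sum of the series we need a form of Sommerfeld's uniqueness theorem.

**Lemma 4.1.** *If $u\in\mathcal X_+$ and $(\Delta-\sigma^2)u=0$, then $u=0$.*

*Proof.* Let $a\in C_c^\infty(X^\circ)$ and $w=R_0(\sigma-i0)a\in\mathcal X_-$. Both $u$ and $w$ are smooth. Write $u=e^{i\sigma r}v$ and $\bar w=e^{i\sigma r}W$. For large $n$, Green's formula gives

$$\langle u,a\rangle=\int\psi_n(u\Delta\bar w-\bar w\Delta u)=\int e^{2i\sigma r}\,\nabla\psi_n\cdot(v\nabla W-W\nabla v).$$

The functions $v/r$, $W/r$, $\nabla v$ and $\nabla W$ lie in $L^2$. Moreover, $|\nabla\psi_n|\lesssim1/r$ uniformly in $n$, and $\nabla\psi_n\to0$ pointwise. So the integral tends to $0$. ∎

*Proof of Theorem 1.* By conjugation it suffices to take the upper sign. For $u\in\mathcal X_+$ we have $\psi_nu\to u$ in $\mathcal X_+$, again because $|\nabla\psi_n|\lesssim1/r$. By (4.1),

$$Ku=\lim_{n\to\infty}R_0(\sigma+i0)(\psi_nVu)$$

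defines an operator on $\mathcal X_+$ with $\|K\|\le Ch\Lambda$ and $(\Delta-\sigma^2)Ku=Vu$. Hence the limits in (2.1) exist, $B_jf=(-K)^jB_0f$, and

$$\|r^{-1}B_jf\|\le\|B_jf\|_+\le Ch(Ch\Lambda)^j\|rf\|\qquad(f\in L^2_c).$$

This proves (1.2).

Now take $\sigma$ so large that $Ch\Lambda\le\frac12$. The series then converges geometrically in the stated norm, and its sum has norm at most $2Ch$.

It remains to identify the sum. For $f\in L^2_c$, the function $u_\eta=R_V^{+\eta}f\in\mathcal D^2$ satisfies

$$u_\eta=R_0^{+\eta}f-R_0^{+\eta}Vu_\eta.$$

By (4.1), $\|u_\eta\|_+\le2Ch\|rf\|$. Any weak limit point $u\in\mathcal X_+$ of $u_\eta$ as $\eta\to0$ solves $(\Delta+V-\sigma^2)u=f$. Then $u+Ku-B_0f\in\mathcal X_+$ solves the free homogeneous equation, and so vanishes by Lemma 4.1. Therefore

$$u=(1+K)^{-1}B_0f=\sum_{j\ge0}B_jf.$$

As the limit point is unique, $u_\eta$ converges to it weakly in $\mathcal X_+$, and hence strongly in $L^2_{\rm loc}$. So $R_V(\sigma+i0)f$ exists and equals the sum of the Born series. ∎

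## Appendix A. Variable order Sobolev spaces

This appendix recovers Theorems 2 and 3 of [SW]. Write $R_0=R_0(\sigma\pm i0)$. Let $\mathsf s$ be a decay order satisfying the Sommerfeld conditions of [SW, §2]: it is monotone along the flow on the characteristic set, constant near the radial sets, above $-1/2$ at the incoming one and below $-1/2$ at the outgoing one.

In place of (1.3), we take as given its variable order form on the semiclassical scattering Sobolev spaces of the unmarked manifold:

$$\|R_0\|_{H_{{\rm sc},h}^{m-2,\mathsf s+1}\to H_{{\rm sc},h}^{m,\mathsf s}}\lesssim h. \tag{A.1}$$

This is the standard consequence of the smooth propagation and radial point estimates [VZ, Va1], on which [SW] also relies. We do not reprove it.

Put $t=\rho/(\rho+h)$. For $u$ supported in a fixed compact set and $m\ge0$, let

$$\|u\|_{m,\ell,\alpha}=\sum_{k\le m}\|t^{-\ell}(\rho+h)^{-\alpha}(ht)^k\nabla^ku\|.$$

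Negative $m$ is defined by duality, which reverses the signs of all three indices. The space $H_\vee^{m,\mathsf s,\ell,\alpha}$ of [SW] has this norm on compact sets and the $H^{m,\mathsf s}_{{\rm sc},h}$ norm near $\partial X$. Test functions vanishing near the marked points are dense in it.

**Theorem 2.** *Assume (A.1), and let $\rho rV$ be bounded and conormal at the marked points and at infinity, as in [SW]. Let $m\in\mathbb N$ and $2-d/2<\ell<d/2$. Then*

$$\|B_j\|_{H_\vee^{m-2,\mathsf s+1,\ell-2,-1/2}\to H_\vee^{m,\mathsf s,\ell,1/2}}\le(Ch\Lambda)^{j+1}, \tag{A.2}$$

*and for large $\sigma$ the series converges to $R_V(\sigma\pm i0)$ in this norm. Given $M$ and $\ell'<d/2$, for large $N$ the tail $\sum_{j\ge N}B_j$ maps the same domain to $H_\vee^{M,\mathsf s,\ell',1/2}$ with norm $O((Ch\Lambda)^N)$.*

*Proof.* **Step 1: compact sets.** We prove (A.2) for $\chi R_0\chi$, for every $\chi\in C_c^\infty(X^\circ)$ and both signs. Cutoffs are suppressed in this step, those on the right of an inequality being slightly larger. Let $u=R_0f$, where $f\in L^2_c$ vanishes near the marked points.

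Since $(\rho+h)^{-1}\lesssim\Lambda\mu$, Proposition 3.3 gives

$$\|u\|_{0,0,1/2}\lesssim h\Lambda\|f\|_{0,0,-1/2}. \tag{A.3}$$

On balls whose radius is a small multiple of $ht$, the weights are comparable to constants and the rescaled operator is uniformly elliptic. Summing the interior estimates on such balls, and using $h\le\rho+h$, gives

$$\|u\|_{m,\ell,1/2}\lesssim h\|f\|_{m-2,\ell-2,-1/2}+\|u\|_{0,\ell,1/2}. \tag{A.4}$$

The Dirichlet Green function of a small ball about $p_i$ is $O(\operatorname{dist}^{2-d})$. By Stein and Weiss [StW], the kernel $|y|^{-\ell}|y-y'|^{2-d}|y'|^{\ell-2}$ is bounded on $L^2(\mathbb R^d)$ for $2-d/2<\ell<d/2$. So functions $w$ supported in the ball satisfy

$$\|\rho^{-\ell}w\|\lesssim\|\rho^{2-\ell}\Delta w\|.$$

Apply this to $u$ times a cutoff that equals $1$ on $\{\rho\le ch\}$ and is supported in $\{\rho\le2ch\}$. For small $c$ the term $\sigma^2u$ is absorbed. The commutator is controlled by the elliptic estimate on $\{ch/2<\rho<3ch\}$. With $\Omega=\{\rho>ch/2\}$, where $t$ is comparable to $1$, we obtain

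$$\|u\|_{0,\ell,1/2}\lesssim h\|f\|_{0,\ell-2,-1/2}+\|1_\Omega u\|_{0,0,1/2}. \tag{A.5}$$

We choose one $c$ for both $\ell$ and $2-\ell$.

By (A.3) and (A.5), $R_01_\Omega$ maps $(0,0,-\frac12)$ to $(0,2-\ell,\frac12)$ with norm $O(h\Lambda)$. The adjoint estimate bounds the last term of (A.5) by $Ch\Lambda\|f\|_{0,\ell-2,-1/2}$. Together with (A.4), this proves the case $m=2$.

The adjoint of the case $m=2$, with $2-\ell$ in place of $\ell$, is the case $m=0$. Then (A.4) gives every $m$.

**Step 2: the free resolvent.** Choose $\chi_1,\chi_2,\chi_3\in C_c^\infty(X^\circ)$ equal to $1$ near the marked points, with $\chi_{i+1}=1$ near $\operatorname{supp}\chi_i$. Since $w=R_0(\Delta-\sigma^2)w$ for compactly supported $w$,

$$(1-\chi_3)R_0\chi_2=-R_0[\Delta,\chi_3]R_0\chi_2,\qquad\chi_1R_0(1-\chi_2)=R_0[\Delta,\chi_1]R_0(1-\chi_2).$$

Each commutator is supported away from the marked points and costs $O(1/h)$. In each product, one resolvent is bounded by Step 1 and the other by (A.1). So both products are $O(h\Lambda)$. The remaining pieces, $\chi_3R_0\chi_2$ and $(1-\chi_1)R_0(1-\chi_2)$, are bounded directly by Step 1 and (A.1). This proves (A.2) for $j=0$.

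**Step 3: the series.** Since $\rho=t(\rho+h)$, multiplication by $V$ maps $H_\vee^{m,\mathsf s,\ell,1/2}$ uniformly to $H_\vee^{m,\mathsf s+1,\ell-1,-1/2}$. Hence

$$\|R_0V\|_{H_\vee^{m,\mathsf s,\ell,1/2}\to H_\vee^{m+2,\mathsf s,\ell'',1/2}}\lesssim h\Lambda$$

whenever $\ell''\le\ell+1$ and $2-d/2<\ell''<d/2$. This gives (A.2) and the convergence. By Theorem 1, the sum agrees with $R_V$ on a dense subspace. The tail equals $(-R_0V)^NR_V$, and a fixed number of its outermost factors raise the orders to $M$ and $\ell'$. ∎

The $\vee$-norms are equivalent to the non-semiclassical sc-b norms of [SW] up to a fixed power of $\sigma$. Choosing $|\mathsf s+\frac12|\le\epsilon$ and $N$ large, we conclude that the tail maps $H_{\text{sc-b}}^{m-2,1/2+\epsilon,\ell-2}$ to $H_{\text{sc-b}}^{M,-1/2-\epsilon,\ell'}$. Its norm tends to $0$ as $N\to\infty$, and is $O(\sigma^{-k})$ for any prescribed $k$ once $N$ is large enough. This is the remaining assertion of [SW, Theorem 3].

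## References

[BPST] N. Burq, F. Planchon, J. Stalker, A. S. Tahvildar-Zadeh, *Strichartz estimates for the wave and Schrödinger equations with potentials of critical decay*, Indiana Univ. Math. J. 53 (2004).

[FKV] L. Fanelli, D. Krejčiřík, L. Vega, *Spectral stability of Schrödinger operators with subordinated complex potentials*, arXiv:1506.01617.

[GHSZ] J. Gell-Redman, A. Hassell, J. Shapiro, J. Zhang, *Existence and asymptotics of nonlinear Helmholtz eigenfunctions*, arXiv:1908.04890.

[Hi] P. Hintz, *Semiclassical propagation through cone points*, arXiv:2101.01008.

[IS] T. Ikebe, Y. Saitō, *Limiting absorption method and absolute continuity for the Schrödinger operator*, J. Math. Kyoto Univ. 12 (1972).

[JP] R. Jost, A. Pais, *On the scattering of a particle by a static potential*, Phys. Rev. 82 (1951).

[Ko] W. Kohn, *On the convergence of Born expansions*, Rev. Mod. Phys. 26 (1954).

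[Me] R. B. Melrose, *Spectral and scattering theory for the Laplacian on asymptotically Euclidian spaces*, in Spectral and Scattering Theory, Dekker, 1994.

[ML] C. S. Morawetz, D. Ludwig, *An inequality for the reduced wave operator and the justification of geometrical optics*, Comm. Pure Appl. Math. 21 (1968).

[PV] B. Perthame, L. Vega, *Morrey–Campanato estimates for Helmholtz equations*, J. Funct. Anal. 164 (1999).

[RT] I. Rodnianski, T. Tao, *Effective limiting absorption principles, and applications*, Comm. Math. Phys. 333 (2015); arXiv:1105.0873.

[StW] E. M. Stein, G. Weiss, *Fractional integrals on n-dimensional Euclidean space*, J. Math. Mech. 7 (1958).

[SW] E. Sussman, J. Wunsch, *On the convergence of the Born series for Coulomb potentials*, arXiv:2512.17104.

[Va1] A. Vasy, *A minicourse on microlocal analysis for wave propagation*, in Asymptotic Analysis in General Relativity, Cambridge Univ. Press, 2018.

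[Va2] A. Vasy, *Limiting absorption principle on Riemannian scattering (asymptotically conic) spaces, a Lagrangian approach*, arXiv:1905.12587.

[VZ] A. Vasy, M. Zworski, *Semiclassical estimates in asymptotically Euclidean scattering*, Comm. Math. Phys. 212 (2000); arXiv:math/9910098.
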